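\documentclass[envcountsect]{svjour3}
\smartqed
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\age}{\operatorname{age}}
\numberwithin{equation}{section}

\begin{document}

\title{A Schwarz List for Algebraic Solid Harmonics of Fractional Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The algebraic functions of three variables that are harmonic and homogeneous of non-integral degree~$\nu$ are classified, with no assumption of separability. Unless $\nu$ has denominator $4$, $6$, or $10$, each is a finite sum of plane waves and dihedral Legendre harmonics. For these three denominators there are also the polyhedral Legendre harmonics, and finitely many monodromy types of non-separable ones, whose branch loci vary freely. The monodromy group of a non-separable type normalizes one of eight reflection groups: $F_4$, $H_4$, $E_8$, $G_{26}$, $G_{32}$, $G_{33}$, $G_{34}$, or the quaternionic group $2\times PSU_5(2)$. Each of the eight occurs. An algebraic harmonic with irreducible monodromy has at most ten linearly independent branches and is ramified along at most eight planes, and both bounds are attained. The algebraic solutions of Tricomi's equation are included.
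\keywords{Solid harmonic \and Algebraic function \and Associated Legendre function \and Middle convolution \and Reflection group}
\subclass{33C55 \and 34M35 \and 35Q05 \and 20F55}
\end{abstract}

\section{Introduction}

A solid harmonic of degree $\nu$ is a solution of Laplace's equation in three variables that is homogeneous of degree~$\nu$. The best known are the \emph{separated} ones, $r^\nu p(\cos\theta)\ee^{\ii\mu\varphi}$, where $p$ solves the associated Legendre equation of degree $\nu$ and order~$\mu$. If $\nu,\mu$ are fractional these are multivalued, and Schwarz's list~\cite{Schwarz} tells when they are all algebraic. Maier~\cite{Maier} found closed forms in the cyclic, dihedral, tetrahedral, and octahedral cases, and showed that the resulting finite-valued harmonics carry representations of $\mathfrak{so}(5,\C)$.

Behind these examples lies a question that makes no reference to coordinates: \emph{what are all the algebraic solid harmonics?} For integral $\nu$ there can be no list, because the general solution then contains two arbitrary functions of one variable, which may be any algebraic functions. We answer the question for every other~$\nu$.

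Separated solutions are not enough. In the stereographic coordinates $x,y$ of \S\,\ref{sec:prelim}, the function
\begin{equation}\label{eq:example}
r^{-5/6}(y-x)^{5/6}\int_x^y\Bigl[(t-x)(y-t)\prod_{s=1}^4(t-a_s)\Bigr]^{-5/6}{\rm d}t
\end{equation}
is harmonic and algebraic for any four distinct $a_s\in\C$. It is ramified along four planes, whereas a separated harmonic is ramified along at most two. This example is a Lauricella function, whose algebraicity is known~\cite{Sasaki,CW}. One might expect to find algebraic harmonics of every rational degree with arbitrarily complicated monodromy, as there are for integral degree.

We prove that this does not happen. Every algebraic harmonic of fractional degree is a sum of ones with irreducible monodromy. Those that are neither plane waves nor sums of separated harmonics exist only if $\nu$ has denominator $4$, $6$, or~$10$, and they fall into finitely many monodromy types, governed by the reflection groups in Table~\ref{tab:list}. The largest have monodromy of type $E_8$, in dimension~$8$, and of type $PSU_5(2)$, in dimension~$10$. Tricomi's equation is the case $\nu=-\frac16$, so its algebraic solutions are classified as well.

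Algebraic harmonic functions were studied by Bergman~\cite{Bergman}. The closest earlier results are the extensions of Schwarz's list to generalized hypergeometric equations~\cite{BH}, Pochhammer equations~\cite{Haraoka}, and Lauricella functions~\cite{Sasaki,CW}; the finiteness theorem of Belkale for rigid local systems~\cite{Belkale}; and the recent work of Negami~\cite{Negami}, who determines when the middle convolution of a \emph{given} finite local system is finite. In each of these, a family of equations, the local data, or the input system is prescribed. Here the solution space is infinite-dimensional, and neither the rank, the number of singular points, nor rigidity is assumed. The use of middle convolution to pass to reflection groups is familiar from work on finite braid orbits~\cite{Boalch,LLL}.

The proof has two parts. The boundary values of a harmonic on the cone $r=0$ convert the problem into one of factoring a matrix with two eigenvalues inside a finite group. These factorizations are then classified. The classification of finite simple groups enters only through a theorem of Wales~\cite{Wales}, and only for denominator~$6$.

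Section~\ref{sec:prelim} collects background. The theorems are stated in \S\,\ref{sec:results}, and the exceptional harmonics are constructed in \S\,\ref{sec:examples}. The analytic part of the proof is in \S\,\ref{sec:analytic}, and the group-theoretic part in \S\S\,\ref{sec:tuples} and~\ref{sec:six}.

\section{Preliminaries}\label{sec:prelim}

On $\C^3$, with $r^2=X_1^2+X_2^2+X_3^2$, let
\[
x=\frac{X_1+\ii X_2}{r+X_3}=\ee^{\ii\varphi}\tan\frac\theta2,\qquad
y=-\frac{X_1+\ii X_2}{r-X_3}=-\ee^{\ii\varphi}\cot\frac\theta2 .
\]
A homogeneous function $r^\nu u(x,y)$ is harmonic if and only if
\begin{equation}\label{eq:pde}
(x-y)^2u_{xy}+\nu(\nu+1)u=0 .
\end{equation}
If it is nonzero, it is algebraic if and only if $\nu\in\Q$ and $u$ is algebraic. We assume $\nu\in\Q\setminus\Z$ throughout. Equation~(\ref{eq:pde}) is unchanged by $\nu\mapsto-\nu-1$, by $x\leftrightarrow y$ (that is, $r\mapsto-r$), and by a M\"obius map applied to both $x$ and~$y$ (a complex rotation). The term `separated' will include the images of separated harmonics under complex rotations. Tricomi's equation $\eta U_{\xi\xi}+U_{\eta\eta}=0$ becomes~(\ref{eq:pde}), with $\nu=-\frac16$, on putting $x,y=\xi\pm\frac23(-\eta)^{3/2}$ and $u=(x-y)^{1/6}U$.

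Let $K=(t-x)(y-t)/(y-x)$. For fixed $t$, the product $rK$ is a linear form in the $X_i$, vanishing on a plane tangent to the cone $r=0$, and $K^\nu$ solves~(\ref{eq:pde}). The derivatives $\partial_t^jK^\nu|_{t=a}$, $j\ge0$, and their images under M\"obius maps, are the \emph{plane waves of exponent}~$\nu$. Superposing them as in Whittaker's formula~\cite{Whittaker} gives, for a holomorphic germ~$f$, the solution
\begin{equation}\label{eq:T}
\T_\nu f=\frac1{B(\nu+1,\nu+1)}\int_x^yf(t)K^\nu\,{\rm d}t
=z^{\nu+1}\sum_{j\ge0}\frac{f^{(2j)}(\xi)}{j!\,(\nu+\frac32)_j}\Bigl(\frac z4\Bigr)^{2j},
\end{equation}
where $z=y-x$ and $\xi=(x+y)/2$. For $\nu<-1$ the integral is defined by continuation in~$\nu$; the values $\nu=-\frac32,-\frac52,\dots$ are excluded.

Under M\"obius maps, $f$ transforms as the density $f(t)({\rm d}t)^{\nu+1}$. If $f$ is algebraic, we may therefore assume that all its branches are regular at infinity, meaning that $t^{2\nu+2}f$ is holomorphic there. Let $V$ be the span of the branches, and $g_1,\dots,g_n\ne1$ the monodromy operators at the branch points $a_1,\dots,a_n$, ordered so that
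\begin{equation}\label{eq:g}
g_1\cdots g_n=q^{-2},\qquad q=\ee^{2\pi\ii\nu}.
\end{equation}
We call $f$ \emph{irreducible} if $V$ is. We say that $f$ has an \emph{unramified pole} at $a$ if some element of~$V$, continued to a punctured neighborhood of~$a$, is single-valued there and has a pole.

Katz's middle convolution $\MC_\lambda$, $\lambda\neq0,1$, is the operation on monodromy tuples that corresponds to the Euler transform. We use three facts about it. Tuples consist of non-identity matrices and are taken up to conjugacy. The first two facts are in \cite{Katz,DR00,DR07}.

\smallskip\noindent
(M1) If $(g_s)$ is irreducible and is not the single scalar $(\lambda^{-1})$, then $(h_s)=\MC_\lambda(g_s)$ is irreducible and $\MC_{\lambda^{-1}}(h_s)=(g_s)$. The restriction of $h_s$ to the image of $h_s-1$ is conjugate to that of $\lambda g_s$ to the image of $g_s-1$.

\smallskip\noindent
(M2) Let $q^2\ne1$. By the formulas for the rank and for the monodromy at infinity, $\MC_q$ is a bijection from the irreducible tuples satisfying~(\ref{eq:g}) to the irreducible tuples $(h_s)$, on spaces~$H$, such that
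\begin{equation}\label{eq:h}
\sum_{s=1}^n\rk(h_s-1)=\dim H,\qquad (c-q)(c-q^{-1})=0,\qquad c:=h_1\cdots h_n,
\end{equation}
and $c\ne q$. The eigenvalue $q^{-1}$ of $c$ has multiplicity $\ell=\dim V$.

\smallskip\noindent
(M3) Suppose also that $(g_s)$ generates a finite group and $q=\ee^{2\pi\ii\alpha}$, $0<\alpha<\frac12$. Let $\age(g)$ be the sum of the $\beta\in[0,1)$ over the eigenvalues $\ee^{2\pi\ii\beta}$ of~$g$. Then $(h_s)$ preserves a nondegenerate Hermitian form, whose two indices of inertia are $\sum\age(g_s)-\ell(1-2\alpha)$ and $\sum\age(g_s^{-1})+\ell(1-2\alpha)$ \cite{DW}. So the form is definite if and only if
\begin{equation}\label{eq:age}
\textstyle\sum_s\age(g_s)=\ell(1-2\alpha).
\end{equation}
This is necessary for $(h_s)$ to generate a finite group. It is sufficient if $\alpha=\frac16$ and the $g_s$ are defined over $\Q(\omega)$, $\omega=\ee^{2\pi\ii/3}$, because the $h_s$ then preserve a $\Z[\omega]$-lattice.

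\smallskip
Two further results will be needed. An irreducible tuple with scalar product, on a space of dimension~$\ell$, satisfies
\begin{equation}\label{eq:rig}
\textstyle\sum_s\bigl(\ell^2-\dim Z(g_s)\bigr)\ge2\ell^2-2,
\end{equation}
where $Z(g_s)$ is the centralizer algebra \cite[\S\,1.1]{Katz}. And by Blichfeldt's theorem~\cite{Blichfeldt}, a finite primitive linear group has no non-scalar element whose eigenvalues all lie within $60^\circ$ (inclusive) of one of them. For complex reflection groups we use the Shephard--Todd classification and numbering~\cite{LT}.

\section{Classification of Algebraic Harmonics}\label{sec:results}

The proofs of the theorems in this section are deferred to \S\S\,\ref{sec:analytic}--\ref{sec:six}, except for the existence assertion of Theorem~\ref{thm:list}, which is proved in \S\,\ref{sec:examples}.

\subsection{Reduction to Tuples}\label{subsec:reduction}

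\begin{definition}
Let $2\nu\notin\Z$. A \emph{$\nu$-tuple} is a tuple $(h_1,\dots,h_n)$ that satisfies~(\ref{eq:h}) and generates a finite irreducible group~$G$. Its \emph{dimension} is $D=\dim H$, and its \emph{monodromy group} is
\begin{equation}\label{eq:sigma}
\Gamma=\langle G,\sigma\rangle,\qquad \sigma=-2\ii\sin(\pi\nu)\,(1-c)^{-1}.
\end{equation}
\end{definition}

The notion of a $\nu$-tuple depends only on the distance $\alpha=\|\nu\|$ from $\nu$ to~$\Z$. In particular, it is the same for $\nu$ and $-\nu-1$.

\begin{theorem}\label{thm:reduction}
Let $2\nu\notin\Z$.

{\rm(i)} Near a general point of the diagonal $x=y$, each algebraic solution of~{\rm(\ref{eq:pde})} is a finite sum of algebraic solutions of the forms $\T_\nu f$ and $\T_{-\nu-1}f$, with $f$ algebraic and irreducible.

{\rm(ii)} For $f$ algebraic and irreducible, $\T_\nu f$ is algebraic if and only if $f$ has no unramified poles and $(h_s)=\MC_q(g_s)$ is a $\nu$-tuple. The branches of $\T_\nu f$ then span a space isomorphic to~$H$. On it, $h_s$ is the continuation of $x$ around~$a_s$, $\sigma$ is the half twist exchanging $x$ and~$y$, and $\Gamma$ is finite.

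{\rm(iii)} Each $\nu$-tuple with $c\ne q$ arises in this way, for every choice of distinct points $a_1,\dots,a_n$, from infinitely many linearly independent~$f$.
\end{theorem}

Thus the harmonic $r^\nu\T_\nu f$ has $D$ independent branches and is ramified along $n$ tangent planes of the cone $r=0$. Up to scalars, its monodromy group is~$\Gamma$. The remaining fractional degrees are simpler. By symmetry, one may take $\nu\ge-\frac12$.

\begin{theorem}\label{thm:half}
If $\nu\in\{-\frac12,\frac12,\frac32,\dots\}$, the algebraic solutions of~{\rm(\ref{eq:pde})} are the finite linear combinations of plane waves of exponent~$\nu$.
\end{theorem}

\subsection{The List}\label{subsec:list}

\begin{theorem}\label{thm:list}
Let $(h_1,\dots,h_n)$ be a $\nu$-tuple, and $\alpha=\|\nu\|$.

{\rm(i)} If $n=1$, then $D=1$.

{\rm(ii)} If $n=2$, then $D=2$, and $h_1$ has eigenvalues $1,\ee^{2\pi\ii\mu}$. Either $\|\mu\|=\frac12$ (the dihedral case), or $(\alpha,\|\mu\|)$ is one of Schwarz's pairs
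\begin{gather*}
(\tfrac16,\tfrac13)\ \ \text{(tetrahedral)};\qquad(\tfrac16,\tfrac14),\ (\tfrac14,\tfrac13)\ \ \text{(octahedral)};\\
(\tfrac16,\tfrac15),\ (\tfrac16,\tfrac25),\ (\tfrac1{10},\tfrac13),\ (\tfrac1{10},\tfrac15),\ (\tfrac3{10},\tfrac13),\ (\tfrac3{10},\tfrac25)\ \ \text{(icosahedral)}.
\end{gather*}

{\rm(iii)} If $n\ge3$, there is a row of Table~{\rm\ref{tab:list}}, with the given $\alpha$ and~$D$, such that $\Gamma$ lies in the normalizer $N(\W)$ of a conjugate of~$\W$ in $GL(H)$, and $n\le n_{\max}$. Every row occurs, with $n=n_{\max}$.
\end{theorem}

\begin{table}[ht]
\caption{The non-separable algebraic harmonics. The last group is the quaternionic reflection group of rank five~\cite{Cohen}, acting on $\C^{10}$.}\label{tab:list}
\begin{tabular}{lllll}
\hline\noalign{\smallskip}
$\alpha=\|\nu\|$ & $D$ & $\W$ & $N(\W)/\C^*$ & $n_{\max}$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
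$1/4$ & $4$ & $F_4$ & $S_4\wr S_2$ & $4$\\
$1/10$, $3/10$ & $4$ & $H_4$ & $A_5\wr S_2$ & $4$\\
$1/6$ & $3$ & $G_{26}$ & $3^2{:}SL_2(3)$ & $3$\\
$1/6$ & $4$ & $F_4$ & $S_4\wr S_2$ & $4$\\
$1/6$ & $4$ & $H_4$ & $A_5\wr S_2$ & $4$\\
$1/6$ & $4$ & $G_{32}$ & $PSp_4(3)$ & $4$\\
$1/6$ & $5$ & $G_{33}$ & $PSp_4(3)$ & $4$\\
$1/6$ & $6$ & $G_{34}$ & $PSU_4(3).2$ & $6$\\
$1/6$ & $8$ & $E_8$ & $P\Omega_8^+(2).2$ & $8$\\
$1/6$ & $10$ & $2\times PSU_5(2)$ & $PSU_5(2).2$ & $5$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

Each $N(\W)$ is finite modulo scalars, so it has only finitely many elements with eigenvalue~$1$, and they generate a finite group. Hence the $\nu$-tuples with $n\ge3$ are \emph{exactly} the irreducible solutions of~(\ref{eq:h}) with $n\geq3$ in the groups $N(\W)$, and there are finitely many. We do not tabulate the individual tuples within each group.

\begin{corollary}
If $\nu\in\Q\setminus\Z$ has denominator other than $4$, $6$, $10$, each algebraic solid harmonic of degree $\nu$ is a finite sum of plane waves, of exponent $\nu$ or $-\nu-1$, and separated harmonics of half-odd-integer order.
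\end{corollary}

\begin{proof}
By Theorem~\ref{thm:half} we may assume $2\nu\notin\Z$, so that $n\le2$ in Theorem~\ref{thm:reduction}. If $n=1$, move $a_1$ to~$\infty$. Then $f$ is a polynomial, and $\T_\nu f$ is a combination of plane waves of exponent $-\nu-1$. If $n=2$, move $a_1,a_2$ to $0,\infty$. Then $f$ is $t^\beta$ times a Laurent polynomial, and $\T_\nu t^\beta$ is separated, of order $\mu=\beta+\nu+1$.\qed
\end{proof}

\section{Exceptional Harmonics}\label{sec:examples}

We now realize each row of Table~\ref{tab:list} with $n=n_{\max}$. By Theorem~\ref{thm:reduction}(iii), each tuple yields algebraic harmonics with $n$ arbitrarily placed branch planes.

\emph{Real groups.} In a finite real reflection group of rank~$D$, an element without eigenvalue~$1$ is a product of $D$ reflections~\cite{Carter}. Apply this to an element $c$ with all eigenvalues $\ee^{\pm2\pi\ii\alpha}$. Such elements exist in $D_4\subset F_4$ for $\alpha=\frac14$, in $F_4$ and $E_8$ for $\alpha=\frac16$, and in $H_4$ for $\alpha=\frac16,\frac1{10},\frac3{10}$.

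In rank four, a reducible factorization would generate a product of two dihedral groups, each of order $8$, $12$, or $20$ as $\nu$ has denominator $4$, $6$, or~$10$. These are not reflection subgroups of the groups named, so the factorization is irreducible. For $\alpha=\frac16$ it generates all of $F_4$ or~$H_4$, since $A_4,B_4,D_4$ contain no such~$c$. In $E_8$, the Gram determinant of the eight roots is $\det(1-c)=1$. They therefore span the root lattice, and the reflections generate the whole Weyl group.

\emph{The other groups.} Take $q=\ee^{\pi\ii/3}$. By (M2) and~(M3), it suffices to give irreducible tuples $(g_s)$ over $\Q(\omega)$, generating finite groups, with product $\omega^2$ and total age $2\ell/3$. The dimension is then $D=\sum\rk(g_s-1)$, and the row is determined by $D$ except when $D=4$.
\begin{itemize}
\item[$G_{26}$:] $\ell=1$ and $(g_s)=(q,q,q^2)$.
\item[$G_{32}$:] $\ell=1$ and $(g_s)=(q,q,q,q)$. The $h_s$ are reflections of order~$3$, by~(M1). This gives~(\ref{eq:example}).
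\item[$G_{33}$:] $\ell=2$. Let $g_1,g_2$ be distinct reflections with eigenvalue $\omega$ in the tetrahedral group $G_4$. The eigenvalues of $g_1g_2$ are $-1,q$, so $g_3=-(g_1g_2)^{-1}$ is a third such reflection. Take for $g_4$ the scalar~$q$.
\item[$G_{34}$:] $\ell=3$. Take the reflections with eigenvalue $\omega$ along the three coordinate axes, followed by those along $(1,1,1)$, $(1,\omega,\omega^2)$, $(1,\omega^2,\omega)$. They lie in $G_{25}$, and each triple has product~$\omega$.
\end{itemize}

For the last row, $\ell=5$. As $x$ varies, the genus-two curves $w^2=(t-x)\prod_{s=1}^5(t-a_s)$ have monodromy $\MC_{-1}(-1,-1,-1,-1,-1)$. It consists of five conjugate symplectic transvections with product~$-1$, and modulo~$3$ they generate $Sp_4(3)$ \cite{Hall}. Let this group act on the even functions on $\mathbb{F}_3^2$ by a Weil representation. The element $-1$ acts trivially. For one of the two Weil representations, the transvections have eigenvalues $1,1,\omega^2,\omega^2,\omega^2$. Multiplying each by $\omega$ gives five operators $g_s$ with eigenvalues $\omega,\omega,1,1,1$. Their product is $\omega^5=\omega^2$ and their total age is $\frac{10}3$, as required; and $D=10$.

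\section{Proofs of Results in Section~\ref{subsec:reduction}}\label{sec:analytic}

Near a general point of the diagonal, an algebraic solution has a convergent Puiseux expansion $u=\sum_eu_e(\xi)z^e$ with algebraic coefficients. Equation~(\ref{eq:pde}) reads
\begin{equation}\label{eq:rec}
(e-\nu-1)(e+\nu)\,u_e=\tfrac14u_{e-2}''.
\end{equation}
So $u$ is determined by $u_{\nu+1}$ and $u_{-\nu}$. Also, if $\T_\nu f$ is algebraic then so is $\T_\nu v$ for every $v\in V$, as one sees by moving $x$ and $y$ together.

\begin{proof}[of Theorem~\ref{thm:reduction}]
(i) By (\ref{eq:rec}), $u=\T_\nu u_{\nu+1}+\T_{-\nu-1}u_{-\nu}$. A circuit around $z=0$ multiplies the two terms by $q$ and $q^{-1}\ne q$. Each term is thus a combination of two branches of~$u$, and is algebraic. Now decompose the spans of the branches of $u_{\nu+1}$ and $u_{-\nu}$ into irreducibles.

(ii) Suppose first that $\T_\nu f$ is algebraic and that $v\in V$ has an unramified pole at $a\in\C$. Take $x,y$ near~$a$, and put $u=\T_\nu v$. When $x$ circles~$a$, the path of integration acquires a loop around~$a$. So $u$ changes by a nonzero multiple $\rho$ of $\operatorname{Res}_{t=a}vK^\nu$. This residue is nonzero, because the quotients $K^{-\nu}\partial_t^jK^\nu|_{t=a}$ are nonzero forms of distinct degrees $j$ in $(a-x)^{-1}$ and $(a-y)^{-1}$. The line $\C\rho$ is invariant under all continuations. As the monodromy of $u$ is finite, there is an equivariant projection $\pi$ onto this line from the span of the branches of~$u$. A circuit around $z=0$ multiplies $u$ by $q$ and $\rho$ by $q^{-1}$, so $\pi u=0$. Then $\pi$ kills every branch of~$u$, and hence kills~$\rho$, which is absurd. Thus $f$ has no unramified poles.

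Next, let $(g_s)$ be any irreducible tuple satisfying~(\ref{eq:g}), and $V$ its local system. The products $vK^\nu{\rm d}t$ form a local system on the $t$-sphere punctured at $a_1,\dots,a_n,x,y$, with local monodromies $g_1,\dots,g_n,q,q$. Let $H$ be its parabolic homology. This is the quotient of its first homology by the small circles around the $a_s$ with $g_s$-invariant coefficients. The spaces $H$ form a local system over the unordered pairs $\{x,y\}$. Its monodromy group $\Gamma$ is generated by the loops $h_s$ of $x$ around~$a_s$, and the half twist~$\sigma$, with $\sigma^2=c^{-1}$. If $y$ is moved to~$\infty$, then $K^\nu$ becomes $(t-x)^\nu$, so $(h_s)=\MC_q(g_s)$. The regularized segments $[x,y]$ with coefficients $v\in V$ are the cycles that vanish as $x\to y$, and they identify $V$ with $\ker(c-q^{-1})$.

If $G=\langle h_s\rangle$ is finite, so is~$\Gamma$. Indeed, the loops of $x$ form a normal subgroup of the fundamental group of the space of ordered pairs. So a subgroup of index at most $2$ in $\Gamma$ normalizes the finite irreducible group~$G$. By Schur's lemma, $\Gamma$ is finite modulo scalars. Its generators have finite order, so its determinants form a finite group, and $\Gamma$ is finite.

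Now let $f$ be irreducible, without unramified poles. The integrals over the small circles vanish, so integration is an equivariant map from $H$ to solutions of~(\ref{eq:pde}), whose image contains $\T_\nu f\ne0$. Since $H$ is irreducible, this map is an isomorphism onto the span of the branches of $\T_\nu f$. If $\T_\nu f$ is algebraic, $G$ is therefore finite. Conversely, if $G$ is finite then $\T_\nu f$ has finite monodromy. Being a period of an algebraic integrand, it has regular singularities~\cite{Deligne}, so it is algebraic. Finally, the half twist multiplies solutions of the forms $\T_\nu v$ and $\T_{-\nu-1}v$ by $-\ee^{\pi\ii\nu}$ and $\ee^{-\pi\ii\nu}$. On these, $c=\sigma^{-2}$ equals $q^{-1}$ and~$q$, respectively, which gives~(\ref{eq:sigma}).

(iii) Given the $\nu$-tuple, define $(g_s)$ by (M2) and form $H$ as above. Then $\Gamma$ is finite. Moving $x$ and $y$ together acts on the vanishing cycles through the monodromy of~$V$, so this monodromy is finite too. The densities with monodromy $V$ and no unramified poles are algebraic. Those whose poles in the ramified directions have bounded order are the global sections of a vector bundle on the sphere, and its degree tends to infinity with the bound. By Riemann--Roch, there are infinitely many independent ones.\qed
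\end{proof}

\begin{proof}[of Theorem~\ref{thm:half}]
Plane waves are algebraic. Conversely, let $u$ be algebraic. If $\nu>0$, then $2\nu+1$ is a positive even integer, and (\ref{eq:rec}) at $e=\nu+1$ gives $u_{-\nu}^{(2\nu+1)}=0$. The leading coefficients of the waves $K^\nu|_{t=a}$ are multiples of $(\xi-a)^{2\nu}$, and they span the polynomials of degree at most $2\nu$. After subtracting such waves, we may assume $u=\T_\nu f$ with $f$ algebraic. For $\nu=-\frac12$ this is automatic.

Suppose $f$ is ramified, say at $t=0$. Some $v\in V$ is then $t^\beta$ times a holomorphic unit, with $\beta\notin\Z$. The leading homogeneous term of the algebraic function $\T_\nu v$ at $x=y=0$ is algebraic. It is a multiple of
\[
\T_\nu t^\beta=z^{\nu+1}x^\beta\,{}_2F_1(-\beta,\nu+1;2\nu+2;1-y/x).
\]
This hypergeometric equation is irreducible, as $\beta,\nu\notin\Z$. Since $2\nu+2\in\Z$, it also has a logarithmic singularity. So it has no nonzero algebraic solution, a contradiction.

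Hence $f$ is rational. The integral in~(\ref{eq:T}) is then half of an integral around the segment $[x,y]$, outside which $K^\nu$ is single-valued. It is thus a sum of residues, and these are combinations of plane waves.\qed
\end{proof}

\section{Proof of the List: General Degree}\label{sec:tuples}

Fix a $\nu$-tuple with $n\geq2$; the case $n=1$ is trivial. We may take $q=\ee^{2\pi\ii\alpha}$, $0<\alpha<\frac12$. By Theorem~\ref{thm:reduction}, $\Gamma$ is finite, and we give $H$ an invariant inner product. Let $J=\pm1$ on the eigenspace $H^\pm$ where $c=q^{\pm1}$. Then $\sigma$ is a multiple of
\[
(1-c)^{-1}=\tfrac12+\tfrac\ii2\cot(\pi\alpha)J,
\]
and its eigenvalues have ratio~$-q$.

Write $d(k)=\rk(k-1)$ and $d_s=d(h_s)$. A \emph{factor} is an element $k_i$ in a factorization $c=k_1\cdots k_p$ in~$G$ with $\sum d(k_j)=D$. Braid moves make any two of the $h_s$ adjacent, at the cost of conjugating the others, and they do not change~$G$. So $h_sh_t$ is a factor for $s<t$.

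\subsection{The Local Structure of a Factor}

Part~(i) of the next lemma is the triangularity of the Wall form; compare~\cite{BW}.

\begin{lemma}\label{lem:planes}
Let $k=k_i$ be a factor, $W$ the image of $k-1$, and $w\in W$ an eigenvector of $k$ with eigenvalue $\ee^{2\pi\ii\mu}$.

{\rm(i)} The vector $(1-c)^{-1}w$ is fixed by $k_j$ for $j>i$. The orthogonal projection of $Jw$ on $W$ is $\tan(\pi\alpha)\cot(\pi\mu)\,w$.

{\rm(ii)} If $\ee^{2\pi\ii\mu}=q^{\pm1}$, then $w$ is fixed by all $k_j$ with $j\ne i$.

{\rm(iii)} Suppose neither of $q^{\pm1}$ is an eigenvalue of~$k$. Then $H$ is the orthogonal sum of $d(k)$ planes and a subspace $Y$ on which $k=1$, all invariant under $k$ and~$\sigma$. On each plane $\langle k,\sigma\rangle$ is irreducible, $k$ has eigenvalues $1,\ee^{2\pi\ii\mu}$ with $\mu$ as in Theorem~{\rm\ref{thm:list}(ii)}, and the commutator $[k,\sigma]=k\sigma k^{-1}\sigma^{-1}$ has trace
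\begin{equation}\label{eq:comm}
4\cos^2(\pi\mu)-2\cos(2\pi\alpha).
\end{equation}
\end{lemma}

\begin{proof}
We have $1-c=\sum_j(1-k_j)k_{j+1}\cdots k_p$. So the images of the $1-k_j$ span~$H$, and their sum is direct. Apply the identity to $v=(1-c)^{-1}w$. The $i$th term must be~$w$, and the others zero. It follows in turn that $k_jv=v$ for $j>i$, that $(1-k)v=w$, and that $kv=v-w$ is fixed by $k_j$ for $j<i$. The projection of $v$ on $W$ is therefore $(1-\ee^{2\pi\ii\mu})^{-1}w=(\frac12+\frac\ii2\cot\pi\mu)w$. This proves~(i). In case~(ii) it gives $Jw=\pm w$, so that $v$ and $v-w$ are nonzero multiples of~$w$, and (ii) follows.

For (iii), let $w$ run through an orthonormal eigenbasis of~$W$. By~(i), the spaces spanned by $w,Jw$ are mutually orthogonal planes, invariant under $k$ and~$J$. Let $Y$ be the complement of their sum. On each plane, $k$ and $J$ have no common eigenvector. Both $(1-c)^{-1}$ and $(1-k)(1-c)^{-1}$ have trace $1$ there, the latter because it has rank one and fixes~$w$. So $k\sigma$ has trace zero. Thus $k$, $\sigma$, $k\sigma$ generate a finite irreducible triangle group with exponent differences $\mu$, $\frac12-\alpha$, $\frac12$. The entries of Schwarz's list that contain $\frac12$ give the stated values of~$\mu$. Fricke's trace identity gives~(\ref{eq:comm}).\qed
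\end{proof}

Since $D\ge2$ and $G$ is irreducible, (ii) shows that (iii) applies to every~$h_s$. In particular, $d_s\le\dim H^\pm$ and $2d_s\le D$. If $n=2$, then $G=\langle h_1,c\rangle$ and $H$ is a single plane. This proves Theorem~\ref{thm:list}(ii). \emph{From now on, $n\ge3$.}

\begin{lemma}\label{lem:prim}
The group $\Gamma$ is primitive, and $\alpha\in\{\frac16,\frac14,\frac1{10},\frac3{10}\}$.
\end{lemma}

\begin{proof}
Suppose $\Gamma$ permutes $b\ge2$ blocks. The spectrum of an element that moves a block contains a coset of a nontrivial group of roots of unity. So $\sigma$ fixes every block, as does $c=\sigma^{-2}$. The permutations induced by the $h_s$ thus have product $1$ and generate a transitive group. If the $s$th has $b-e_s$ cycles, then $d_s\ge e_sD/b$, while $\sum e_s\ge2b-2$ by Riemann--Hurwitz. As $\sum d_s=D$, this forces $b=2$ and $n=2$, a contradiction.

If $-q$ had order at least~$6$, a power of $\sigma$ would violate Blichfeldt's theorem. So it has order $3$, $4$, or~$5$.\qed
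\end{proof}

\begin{lemma}\label{lem:small}
Let $k$ be a factor as in Lemma~{\rm\ref{lem:planes}(iii)}, with $2d(k)<D$. If $\alpha\ne\frac16$, then $k$ is an involution. If $\alpha=\frac16$, its eigenvalues lie in $\{\pm1,\pm\ii,\omega,\omega^2\}$.
\end{lemma}

\begin{proof}
Here $Y\ne0$, and the commutator subgroup of $\langle k,\sigma\rangle$ is trivial on~$Y$. Suppose some plane is icosahedral. The last term of the derived series of $\langle k,\sigma\rangle$ is then trivial on $Y$ and on the non-icosahedral planes, and is a subdirect product of copies of $SL_2(5)$ on the others. Take an element of order $6$ in one of its quasisimple components. Its distinct eigenvalues are $1$ and $\ee^{\pm\pi\ii/3}$, contrary to Blichfeldt's theorem.

It remains to exclude octahedral planes when $\alpha=\frac14$. The element $k^4$ agrees with $k$ on these, and is trivial on the rest of~$H$. By~(\ref{eq:comm}), $[k^4,\sigma]$ would again have eigenvalues $1,\ee^{\pm\pi\ii/3}$.\qed
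\end{proof}

\subsection{Tuples with Few Entries}

\begin{lemma}\label{lem:few}
{\rm(i)} If $n=3$ and two of the $h_s$ have only two eigenvalues, then $D\le4$.

{\rm(ii)} If $n=4$ and all the $h_s$ are involutions, then $D\le4$.

{\rm(iii)} If $n=3$ and the $h_s$ have orders $2,3,3$, in some order, then $D\le6$.
\end{lemma}

\begin{proof}
Apply (M2) to $q$ and to $q^{-1}$. This gives two irreducible tuples with scalar product, whose dimensions add up to~$D$. We bound the dimension $\ell$ of the first, $(g_s)$; the second is treated in the same way. By~(M1), $g_s$ is semisimple, with no more distinct eigenvalues than~$h_s$.

(i) An operator with at most two eigenvalues is a scalar plus an operator $e$ with scalar square. For two such, $e_1e_2+e_2e_1$ commutes with both. Here they generate the full matrix algebra, so this element is scalar, and $1,e_1,e_2,e_1e_2$ span the algebra. Thus $\ell\le2$.

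(ii) The eigenvalues of $g_s$ lie in $\{1,-q^{-1}\}$. Let $\lambda^2=-q^{-1}$ and $t_s=g_s/\lambda$. Then $t_1t_2t_3t_4=1$, and $t_s^{\pm1}=\frac12(\lambda+\lambda^{-1})\pm e_s$ with $e_s^2$ scalar. The element
\[
t_1t_2+(t_1t_2)^{-1}=t_3t_4+(t_3t_4)^{-1}
\]
commutes with all four $t_s$, so it is scalar. (This central element is familiar from double affine Hecke algebras~\cite{Oblomkov}.) Hence $e_1e_2+e_2e_1$ is scalar, and by braid moves so is every $e_se_t+e_te_s$. The algebra generated by $e_1,e_2,e_3$ then has dimension at most~$8$. It is the full matrix algebra, so $\ell\le2$.

(iii) Inequality (\ref{eq:rig}) gives $(\frac12+\frac23+\frac23)\ell^2\ge2\ell^2-2$, so $\ell\le3$.\qed
\end{proof}

\begin{proposition}
If $\alpha\ne\frac16$, then $D\le4$.
\end{proposition}

\begin{proof}
Each $h_s$ with $2d_s<D$ is an involution. We claim that $h_s,h_t$ commute if $2(d_s+d_t)<D$. Let $k=h_sh_t$. If $k$ had an eigenvector $w$ with eigenvalue $q^{\pm1}$, then $h_sw$ would be one with the inverse eigenvalue. By Lemma~\ref{lem:planes}(ii), the two would span a $G$-invariant plane, which is impossible. So Lemma~\ref{lem:small} applies, $k$ is an involution, and the claim follows.

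If $n=3$, or if $n=4$ and every $d_s<D/2$, Lemma~\ref{lem:few} gives the result. Otherwise, let $d_{\min}$ and $d_{\max}$ be the least and greatest of the~$d_s$. We have $d_{\min}+d_{\max}\ge D/2$, since otherwise an entry of least rank would be central in~$G$. Set aside one entry of rank $d_{\max}$. Any two of the remaining entries have total rank less than $D/2$. For $n\ge5$ this is because the $n-2$ middle ranks add up to at most $D/2$; for $n=4$ it is because $d_{\max}=D/2$.

The remaining entries are therefore commuting involutions, and the images of the corresponding $h_s-1$ are mutually orthogonal. Their product $k$ is a factor, and is an involution. Let $w\ne0$ lie in one of these images. By Lemma~\ref{lem:planes}(i), $Jw$ is orthogonal to all of them. So the plane spanned by $w,Jw$ is invariant under these $n-1$ entries and under~$c$, hence under~$G$. This is a contradiction.\qed
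\end{proof}

\begin{proposition}\label{prop:four}
If some $h_s$ is a reflection of order greater than~$2$, or if $D\le4$, then $\Gamma$ normalizes one of the groups of Table~{\rm\ref{tab:list}} with $D\le4$ and the given~$\alpha$.
\end{proposition}

\begin{proof}
The $\Gamma$-conjugates of a reflection generate a normal subgroup~$R$. By primitivity $R$ acts isotypically, and since it contains a reflection, irreducibly. If the reflection has order greater than~$2$, then $\alpha=\frac16$ by Lemma~\ref{lem:small}. Moreover $R$ is primitive, because such reflections are diagonal in a monomial group. So $R$ is $G_{25}$ or $G_{32}$. As $G_{26}=\pm G_{25}$, we are done in this case.

Assume now that $D\le4$ and that all reflections among the $h_s$ have order~$2$. If $D=3$, then $-1=\det c=q^{\pm1}$, which is false. So $D=4$, and $\dim H^\pm=2$. Indeed, if $n=3$ then some $d_s=2$, and if $n=4$ then $\det c=1\ne q^{\pm2}$. Thus $G$ is generated by $c$ and two or three of the~$h_s$, which are reflections.

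We show that $G$ is real. Let $w_s=w_s^++w_s^-$, with $w_s^\pm\in H^\pm$, be roots of these reflections. Lemma~\ref{lem:planes}(i) gives
\[
|w_s^+|=|w_s^-|,\qquad\langle w_s^-,w_t^-\rangle=q^{-1}\langle w_s^+,w_t^+\rangle\quad(s<t).
\]
So the two Gram matrices have entries of equal moduli. If there are three roots, the products $T^\pm=\langle w_1^\pm,w_2^\pm\rangle\langle w_2^\pm,w_3^\pm\rangle\langle w_3^\pm,w_1^\pm\rangle$ satisfy $T^-=q^{-1}T^+$. They also have equal real parts, because both Gram determinants vanish. Hence $T^-=\overline{T^+}$. In either case, the Gram matrices are complex conjugates after a change of phases. There is thus an antiunitary map $H^+\to H^-$ taking each $w_s^+$ to a multiple of $w_s^-$. Together with its inverse, it defines an antilinear involution of $H$ that commutes with~$G$.

So $G$ is real, and $\sigma$ is real up to a scalar. The group $R$ is therefore one of $A_4,B_4,D_4,F_4,H_4$. The normalizer of $B_4$ is imprimitive. That of $A_4$ is $\C^*S_5$, which has no element with exactly two eigenvalues of ratio other than~$-1$. That of $D_4$ normalizes~$F_4$. Finally, $N(F_4)$ has no element of order $5$ modulo scalars, and $N(H_4)=\C^*H_4$ has none with exactly two eigenvalues of ratio~$\pm\ii$.\qed
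\end{proof}

\section{Proof of the List: Denominator Six}\label{sec:six}

It remains to treat $\alpha=\frac16$, $D\ge5$. Now $\sigma$ has order $3$ modulo scalars. Put $\delta(k)=d(k)/D$, so that $\sum\delta(h_s)=1$.

\begin{lemma}\label{lem:gamma}
The group $G$ contains an element $\gamma\ne1$ of one of two kinds:

{\rm(a)} $\delta(\gamma)\le\frac14$, and $\gamma$ is not an involution with $\delta(\gamma)=\frac14$;

{\rm(b)} $\delta(\gamma)\le\frac38$, $\gamma$ has at least three eigenvalues, and $|\tr\gamma|\ge\frac7{16}D$.

\noindent In case {\rm(a)}, $|\tr\gamma|\ge\frac12D$.
\end{lemma}

\begin{proof}
The last assertion follows from $\operatorname{Re}\tr\gamma\ge(1-2\delta(\gamma))D$. Suppose $G$ has no element of kind~(a). Then $n\le4$, and $n=4$ is excluded by Lemma~\ref{lem:few}(ii). So $n=3$. By Lemma~\ref{lem:few}(i), two of the $h_s$ have at least three eigenvalues. One of these, $\gamma$, has $\delta(\gamma)\le\frac38$.

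By Lemma~\ref{lem:small}, $\delta(\gamma^3)+\delta(\gamma^4)=\delta(\gamma)$. Neither power is of kind~(a), so one of them is trivial. If $\gamma^3=1$, then $\operatorname{Re}\tr\gamma=(1-\frac32\delta(\gamma))D\ge\frac7{16}D$. If $\gamma^4=1$, then $\gamma^2\ne1$, so $\delta(\gamma^2)\ge\frac14$. In this case $\operatorname{Re}\tr\gamma=(1-2\delta(\gamma)+\delta(\gamma^2))D\ge\frac12D$.\qed
\end{proof}

\subsection{Tensor Products and Extraspecial Groups}

Suppose $\Gamma$ preserves a decomposition $H=A\otimes B$, with both dimensions greater than~$1$. Since $\sigma$ has only two eigenvalues, and their ratio is not~$-1$, it is scalar on one factor, say~$B$. The components $k_s$ of the $h_s$ on $B$ then form an irreducible tuple with scalar product. Let $b=\dim B$, and let $e_s$ be the codimension of a largest eigenspace of~$k_s$. We have $d_s\ge e_s\dim A$, so $\sum e_s\le b$. Also $\dim Z(k_s)\ge(b-e_s)^2+e_s$, so $b^2-\dim Z(k_s)\le2(b-1)e_s$. The sum of these is at most $2b(b-1)<2b^2-2$, contrary to~(\ref{eq:rig}).

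So $\Gamma$ is primitive and tensor indecomposable. By Clifford theory \cite[Proposition~2.8]{GT}, one of the following holds: $\Gamma$ permutes transitively the factors of a decomposition $H=B^{\otimes p}$, $p\ge2$; it has an irreducible normal subgroup of extraspecial type; or it has an irreducible quasisimple normal subgroup. We exclude the first two.

\emph{Tensor-induced case.} Let $b=\dim B$. An element whose permutation of the factors has $j$ cycles has trace at most $b^j$ in modulus. The element $\sigma$ fixes each factor, since a $3$-cycle would give it three eigenvalues. So at least two of the $h_s$ move factors. For these, $\delta\ge\frac12(1-b^{-1})$, with equality only for involutions. A non-identity element that fixes every factor has $\delta\ge b^{-1}$. If $b\ge3$, then $\sum\delta(h_s)=1$ forces $n=3$ with two involutions, contrary to Lemma~\ref{lem:few}(i).

Let $b=2$, and take $\gamma$ from Lemma~\ref{lem:gamma}. It moves some factor because $\delta(\gamma)<\frac12$, and it induces a transposition because $|\tr\gamma|>D/4$. So $\gamma=\gamma_1\otimes\gamma_2$, where $\gamma_1$ acts on the two exchanged factors and has eigenvalues $\lambda_1,\lambda_2,\pm\sqrt{\lambda_1\lambda_2}$. These are distinct unless $\lambda_1=\lambda_2$. The bound $\delta(\gamma)\le\frac38$ forces $\lambda_1=\lambda_2$ and $\gamma_2$ scalar. Then $\gamma$ is an involution with $\delta=\frac14$, a contradiction.

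\emph{Extraspecial case.} Let $E$ be the normal subgroup and $M=E/Z(E)$. Representatives of $M$ form an orthogonal basis of $\operatorname{End}H$. Let $Q$ be the order of $[M,\gamma]$. Since $\tr\gamma\ne0$, $\gamma$ commutes with each element of $E$ whose class it fixes. It is therefore a combination of the $Q$ basis elements above $[M,\gamma]$. Conjugating by $E$ shows that the coefficients have equal moduli, so $|\tr\gamma|^2=D^2/Q$ (compare~\cite{Howe}). Hence $Q\le5$.

These $Q$ elements span an algebra over which $H$ is a multiple of the regular module, or else a $2\times2$ matrix algebra. Either way, the eigenvalue multiplicities of $\gamma$ are multiples of $D/Q$. As $\delta(\gamma)\le\frac38$, we get $\delta(\gamma)=1/Q$ with $Q\ge3$, and $\gamma$ has just two eigenvalues $1,\lambda$. The trace formula becomes $|Q-1+\lambda|^2=Q$. So $Q=3$, or $Q=4$ and $\lambda=-1$. In neither case is $\gamma$ of kind (a) or~(b).

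\subsection{Quasisimple Groups}

We use the classification of quadratic elements of order three, due to Wales~\cite{Wales} (see also~\cite{Zalesski}), in the following form. \emph{Let a finite primitive group of degree $D\ge5$ have an irreducible quasisimple normal subgroup~$L$, and an element with exactly two eigenvalues, of ratio~$\omega$. Then $L$ is one of:}
\begin{enumerate}
\item \emph{$2.A_m$, $m\ge8$, in a basic spin representation;}
\item \emph{$SU_3(3)$ or $2.J_2$ with $D=6$, $2.G_2(4)$ or $6.Suz$ with $D=12$, or $2.Co_1$ with $D=24$;}
\item \emph{the image of $Sp_{2m}(3)$, $m\ge3$, in a Weil representation;}
\item \emph{the image of $SU_m(2)$, $m\ge5$, in a Weil representation;}
\item \emph{$SU_4(2)$ with $D=5$ or $6$, $6.PSU_4(3)$ with $D=6$, or $2.Sp_6(2)$ or $2.\Omega_8^+(2)$ with $D=8$.}
\end{enumerate}

In case~5, the normalizer of $L$ lies in $\C^*G_{33}$, $\C^*G_{34}$, or $\C^*E_8$, as $D=5$, $6$, or~$8$ \cite{Atlas,LT}. These are rows of the table. Cases 1--3 contain no element $\gamma$ as in Lemma~\ref{lem:gamma}, for the following reasons.

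\emph{Case 1.} By Schur's formula for the basic spin characters~\cite{HH}, a non-scalar element of the normalizer with $|\tr|>D/4$ lies over a $3$-cycle. It has two eigenspaces of equal dimension, so $\delta\ge\frac12$.

\emph{Case 2.} The character tables~\cite{Atlas} show that a non-scalar element of the normalizer with an eigenspace of dimension at least $\frac58D$ has just two eigenvalues, of multiplicities $\frac23D$ and $\frac13D$.

\emph{Case 3.} Here $D=(3^m\pm1)/2$. The outer automorphism does not fix the representation, so $\gamma$ is a scalar times the image of some $g\ne\pm1$ in $Sp_{2m}(3)$. Let $a\ge b$ be the dimensions of the fixed spaces of $\pm g$. Then $a+b\le2m$, and $|\tr\gamma|\le\frac12(3^{a/2}+3^{b/2})$ by~\cite{Howe}. If $a=2m-1$, then $g$ or $-g$ is a transvection, so $\gamma$ has two eigenvalues and $\delta(\gamma)\ge(3^{m-1}-1)/(3^m-1)>\frac14$. If $(a,b)=(2m-2,2)$, then $\gamma$ has two eigenvalues and $|\tr\gamma|<D/2$. In all other cases,
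\[
|\tr\gamma|/D\le(3^{m-1}+\sqrt3)/(3^m-1)<\tfrac7{16}.
\]

\emph{Case 4.} The representation extends to a Weil representation $\rho$ of $GU_m(2)$. With $\epsilon=(-1)^m$, its character is~\cite{TZ}
\begin{equation}\label{eq:weil}
\tr\rho(g)=\frac\epsilon3\sum_{j=0}^2\omega^{ij}(-2)^{\dim\ker(g-\omega^j)},
\end{equation}
for some $i\in\{0,1,2\}$; here $\omega$ also denotes a generator of $\mathbb{F}_4^*$. So $D=(2^m+2\epsilon)/3$ if $i=0$, and $D=(2^m-\epsilon)/3$ otherwise. The graph automorphism fixes the representation only if $i=0$.

Having order $3$ modulo scalars, $\sigma$ is a multiple of some $\rho(\tau)$. Also $|\tr\sigma|\ge D/2$. If no eigenspace of $\tau$ had dimension $m-1$, then (\ref{eq:weil}) would give $|\tr\sigma|\le(2^{m-2}+5)/3<D/2$. So we may take for $\tau$ a unitary reflection of order~$3$. If $i=0$, then $\rho(\tau)$ has trace $-D/2$, and hence no eigenvalue~$1$.

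Let $h=h_s$ satisfy $2d<D$, where $d=d_s$. We have $h\rho(\tau)h^{-1}=\rho(\tau')$ for a reflection $\tau'$, which has the same eigenvalue as $\tau$ unless $i=0$. Thus $[h,\sigma]=\rho(\tau'\tau^{-1})$. By Lemma~\ref{lem:planes} and~(\ref{eq:comm}), this commutator is trivial on $Y\ne0$. On a plane with $\|\mu\|=\frac12,\frac13,\frac14$, it has trace $-1,0,1$ and order $3,4,6$, respectively. There are three possibilities.

\emph{The reflections $\tau,\tau'$ commute.} The commutator has order~$3$. So $h$ is an involution, and the commutator has trace $D-3d$. The case $\tau'=\tau^{-1}$ would give $d=D/2$, so the roots of $\tau,\tau'$ are orthogonal. By~(\ref{eq:weil}), $3d=2^{m-2}-\epsilon$, or else $i=0$ and $3d=2^{m-2}+2\epsilon$.

\emph{They do not commute, and have the same eigenvalue.} Over $\mathbb{F}_4$, two independent non-orthogonal unit vectors span a degenerate plane. The element $\tau'\tau^{-1}$ is trivial on the radical of this plane, on the plane modulo its radical, and on the quotient by the plane. So it is unipotent, and its fixed space has dimension $m-2$. The commutator is then a $2$-element. Hence $h$ has order~$3$, and the commutator has trace $D-2d$. By~(\ref{eq:weil}), $d=2^{m-3}$.

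\emph{They do not commute, and have different eigenvalues.} Then $i=0$, and $\rho(\tau'^{-1}\tau^{-1})$ is a $2$-element, as just shown. But on $Y$ it equals $\rho(\tau)^{-2}$, which has order~$3$. So this does not occur.

If $D=10$, then $L=PSU_5(2)$, and we have the last row of the table. The values just found give $d_s\ge2$, so $n\le5$.

Suppose $D>10$. The same values show that each $h_s$ either has $\delta=\frac12$, or is an involution with $\delta\ge\frac29$, or has order $3$ and $\delta>\frac13$. (For $m\ge7$ the bound $\frac29$ follows from $3d\ge2^{m-2}-2$. For $m=6$ one has $d\ge5$ and $D\le22$; and for $m=5$, $d=3$ and $D=11$.) Recall that $\sum\delta(h_s)=1$ and $n\ge3$. If some $\delta(h_s)=\frac12$, the other entries must be two involutions. If not, the tuple consists of four involutions, or of three entries at least two of which are involutions, or of three entries of orders $2,3,3$. Lemma~\ref{lem:few} excludes all of these.

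\smallskip
Only the bounds on $n$ remain. The inequality $n\le D$ gives them in all rows but those with $D=5$ and $D=10$, and the latter has been treated. If $n=D=5$, the $h_s$ are reflections, and have order $2$ by Proposition~\ref{prop:four}. By~(M1), each $g_s$ then has age~$\frac13$, and (\ref{eq:age}) gives $2\ell=5$, which is impossible. This completes the proof of Theorem~\ref{thm:list}.\qed

\end{document}
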